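# A SHORT PROOF OF THE COMBINED LOGARITHMIC BOUND ON THE CHROMATIC INDEX OF MULTIGRAPHS

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $\phi(G)$ be the ceiling of the fractional chromatic index of a multigraph $G$ with $n\ge 3$ vertices and at least one edge. Plantholt proved that $\chi'(G)\le \phi(G)+\log_{3/2}(\min\{(n+1)/3,\phi(G)\})$, and that $n+1$ may be replaced by $n$ when $n$ is even. We give a short proof that assumes only Tutte's 1-factor theorem.

## 1. The Result

All multigraphs are finite and loopless. When $G$ is understood, $V$ is its vertex set and $n=|V|$ is its order. For $S\subseteq V$, we write $S^c$ for $V-S$, $e(S)$ for the number of edges with both ends in $S$, and $\partial(S)$ for the set of edges between $S$ and $S^c$. A set is *odd* if its cardinality is odd.

A color class contains at most $(|S|-1)/2$ edges inside an odd set $S$. The chromatic index $\chi'(G)$ is therefore at least
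$$\phi(G)=\max\{\Delta(G),\lceil\Gamma(G)\rceil\},\qquad\text{where}\quad \Gamma(G)=\max_{|S|\ge 3\text{ odd}}\frac{2e(S)}{|S|-1}.$$
Here $\Delta(G)$ is the maximum degree, and $\Gamma(G)=0$ if $n<3$. The number $\phi(G)$ is the ceiling of the fractional chromatic index. Kahn showed by probabilistic methods that this lower bound is asymptotically correct.

**Theorem A.** (Kahn [7]) $\chi'(G)\le(1+o(1))\,\phi(G)$ as $\phi(G)\to\infty$.

Recoloring arguments later gave error terms of order $\Delta^{1/2}$ [4], [10] and $\Delta^{1/3}$ [1]. They eventually settled the conjecture of Goldberg [5] and Seymour [11].

**Theorem B.** (Chen, Jing & Zang [3]) $\chi'(G)\le\max\{\Delta(G)+1,\lceil\Gamma(G)\rceil\}$.

The paper [3] runs to 91 pages. The later preprints [2] and [6] also rest on an intricate analysis of extended Tashkinov trees. Before Theorem B was proved, Plantholt [9] developed his method from [8] to obtain a logarithmic error term without recoloring.

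**Theorem 1.** (Plantholt [9]) If $G$ has $n\ge3$ vertices and at least one edge, then
$$\chi'(G)\le\phi(G)+\begin{cases}\log_{3/2}(\min\{n/3,\ \phi(G)\})&\text{for even } n,\\ \log_{3/2}(\min\{(n+1)/3,\ \phi(G)\})&\text{for odd } n.\end{cases}$$

Our purpose is to give a short proof of Theorem 1, and hence of Theorem A. None of the results above is used.

## 2. The Approach

For a nonempty proper subset $S$ of $V$, let $G_S$ be obtained by *shrinking* $S$: delete the edges inside $S$ and identify its vertices. The new vertex has degree $|\partial(S)|$, and all other degrees are unchanged. To *split* $G$ along $S$ is to pass to the pair $G_S$, $G_{S^c}$.

The overall plan is Plantholt's [9]. One splits along odd sets that are as nearly full as possible, and removes matchings, until the order or the value of $\phi$ has dropped by a constant factor. A first stage removes 1-factors, and a second tolerates a few vertices whose degree is one too large. The numerical thresholds below also go back to [9].

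The simplification lies in what is carried through the induction. In [9], the multigraph is kept regular or nearly regular away from one special vertex, and must be repaired after splitting. The first stage also tracks the excess of every overfull subgraph. Here, apart from upper bounds on $\Delta$ and $\phi$, each stage tracks one number, and any number of vertices may have small degree. This is made possible by the *thin* sets of Section 3, for which a single splitting lemma serves both stages.

For an integer $k$ and $S\subseteq V$, put
$$c_k(S)=k|S|-2e(S)=|\partial(S)|+\sum_{v\in S}(k-\deg v).\tag{1}$$
We write $c_k(S;G)$ when the multigraph needs to be named. If $S$ is odd, then $c_k(S)\equiv k \pmod 2$. By the definition of $\phi$,
$$\phi(G)\le k\iff \Delta(G)\le k\ \text{ and }\ c_k(S)\ge k\text{ for every odd }S.\tag{2}$$

We need two elementary facts from Seymour [11], and include their standard proofs.

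**Lemma A.** $\chi'(G)\le\max\{\chi'(G_S),\chi'(G_{S^c})\}$.

**Proof.** Color both multigraphs from the same palette. In each, the edges of $\partial(S)$ receive distinct colors. After permuting the colors in one of them, the two colorings agree on $\partial(S)$ and together color $G$. ◊

**Lemma B.** If $G$ has even order and $\phi(G)=k$, then edges can be added to $G$ to make it $k$-regular without changing $\phi$.

**Proof.** Add edges for as long as $\phi=k$ can be maintained, and suppose some vertex $u$ still has degree less than $k$. Call an odd set *tight* if its $c_k$-value is $k$. Since $\{u\}$ is tight, there is a maximal tight set $S$ containing $u$. By (1), $|\partial(S)|<k$. As $c_k(S^c)\ge k$, some $v\in S^c$ has degree less than $k$. No edge $uv$ can be added, so by (2) and parity some tight set $T$ contains both $u$ and $v$. Counting cut edges in (1) gives
$$c_k(S\cap T)+c_k(S\cup T)\le 2k,\qquad c_k(S-T)+c_k(T-S)\le 2k-2(k-\deg u).$$
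If $S\cap T$ is odd, the first inequality and (2) show that $S\cup T$ is tight, contrary to the choice of $S$. Otherwise $S-T$ and $T-S$ are odd, and the second inequality contradicts (2). ◊

## 3. Additional Background

We use Tutte's theorem in the following form, in which parity has been taken into account.

**Lemma C.** (Tutte [12]) If a multigraph $G$ of even order has no 1-factor, then there is a set $X\subseteq V$ such that $G-X$ has at least $|X|+2$ odd components.

Given an integer $d\ge0$, define
$$b(S)=|\partial(S)|+\sum_{v\in S}\max\{0,\ d-\deg v\}.$$
Call $S$ **thin** if $S$ is odd and $b(S)<d$. A single vertex is never thin. If $k\ge\max\{d,\Delta(G)\}$, then
$$c_k(S)-b(S)=\sum_{v\in S}\bigl(k-\max\{d,\deg v\}\bigr),\tag{3}$$
and every term of this sum lies between $0$ and $k-d$.

**Splitting Lemma.** Let $d\ge 0$ and $r\ge1$ be integers, and put $k=d+r$. Suppose that $G$ has even order $n$, that $\phi(G)\le k$, and that $c_k(V-v)\ge d+rn/2$ for every vertex $v$. Then one of the following holds.

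(a) There is an odd set $T$ with $3\le|T|\le n-3$ and $|\partial(T)|<d$, such that each $H\in\{G_T,G_{T^c}\}$ satisfies $\phi(H)\le k$ and $c_k(V(H);H)\le c_k(V;G)$.

(b) Every thin set $S$ has $c_k(S)\ge d+rn/2$, and no two thin sets are disjoint.

**Proof.** Suppose first that every thin set $S$ has $c_k(S)\ge d+rn/2$. By (3), each such set satisfies $r|S|\ge c_k(S)-b(S)>rn/2$. It thus contains more than half of the vertices, and (b) holds.

Otherwise choose a thin set $T$ with $c_k(T)$ minimum. Then $c_k(T)<d+rn/2$, so $T$ is not of the form $V-v$. Hence $3\le |T|\le n-3$, and $|\partial(T)|\le b(T)<d$.

Let $A$ be $T$ or $T^c$. We claim that $c_k(U)\ge c_k(A)$ for every odd set $U\supseteq A$. Suppose instead that $c_k(U)<c_k(A)$.

- If $A=T$, then (3) gives $b(U)<b(T)$. So $U$ is thin, contrary to the choice of $T$.
- If $A=T^c$, then (1) gives $|\partial(U)|<|\partial(A)|$. So $U^c$ is an odd subset of $T$ with $|\partial(U^c)|<|\partial(T)|$. Hence $b(U^c)<b(T)$ and $c_k(U^c)<c_k(T)$, again contrary to the choice of $T$.

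This proves the claim. Now for any $U\supseteq A$, the image $U'$ of $U$ in $G_A$ has $|U|-|A|+1$ vertices and spans $e(U)-e(A)$ edges, so
$$c_k(U';G_A)=c_k(U)-c_k(A)+k.$$
By the claim, this is at least $k$ when $U$ is odd. Sets avoiding the new vertex keep their $c_k$-values, and $\Delta(G_A)\le k$. Thus $\phi(G_A)\le k$ by (2). Taking $U=V$ and using $c_k(A)\ge k$ gives the last inequality in (a). ◊

In case (a), both parts have even order less than $n$, and the new vertex in each has degree less than $d$.

## 4. Main Theorem

We prove Theorem 1 in the following form.

**Theorem 1′.** Let $j\ge0$ be an integer and let $m=(3/2)^{j+1}$. If $G$ has even order $n$ and $\min\{n/3,\phi(G)\}<m$, then $\chi'(G)\le\phi(G)+j$.

For even $n$, Theorem 1 follows by taking $j=\lfloor\log_{3/2}\min\{n/3,\phi(G)\}\rfloor$, which is nonnegative. For odd $n$, first add an isolated vertex. This changes neither $\chi'$ nor $\phi$.

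**Proof.** We use induction on $j$. If $j=0$, then $\phi(G)\le1$ or $n\le4$, and only $n=4$ needs an argument. By Lemma B we may take $G$ to be $\phi(G)$-regular. Complementary pairs of vertices then span equally many edges, so $G$ is a union of $\phi(G)$ 1-factors.

Now fix $j\ge1$. For integers $d\ge 0$ and $1\le r\le j$, the induction hypothesis gives, for every $G$ of even order $n$,
$$\phi(G)\le d+r\ \text{ and }\ \min\{n/3,\phi(G)\}<(2/3)^r m\quad\Longrightarrow\quad\chi'(G)\le d+j.\tag{4}$$

We deduce two propositions, in which $G$ is any multigraph of even order $n$ and $d\ge0$ is an integer.

**Proposition 1.** If $\Delta(G)\le d$, $\phi(G)\le d+1$ and $c_{d+1}(V)<3m$, then $\chi'(G)\le d+j$.

**Proposition 2.** Let $h$ be the number of vertices of degree $d+1$. If $\Delta(G)\le d+1$, $\phi(G)\le d+2$ and $d+h<m$, then $\chi'(G)\le d+j$.

Each is proved by induction on $n+d$. The proof of Proposition 1 uses Proposition 2, which is proved independently.

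### Part 1 – Proof of Proposition 1

If $d<m$, apply Proposition 2 with $h=0$. If $n<2m$, apply (4) with $r=1$. So assume $d\ge m$ and $n\ge2m$. Then
$$b(V)=\sum_{v\in V}(d-\deg v)=c_{d+1}(V)-n<m\le\min\{d,n/2\}.\tag{5}$$
In particular, every vertex $v$ has $\deg v\ge d-n/2+1$, and so
$$c_{d+1}(V-v)\ge\deg v+(n-1)\ge d+n/2.$$
Apply the Splitting Lemma with $r=1$. In case (a), both parts satisfy the hypotheses of Proposition 1, and we finish by induction and Lemma A. So assume (b).

Suppose $G$ has no 1-factor, and take $X$ as in Lemma C. At most one odd component of $G-X$ is thin. Summing $b$ over $|X|+1$ odd components that are not thin gives
$$d(|X|+1)\le d|X|+b(V),$$
contrary to (5). Hence $G$ has a 1-factor $F$.

By (1), every $S\subseteq V$ satisfies
$$c_d(S;G-F)=c_{d+1}(S;G)-|F\cap\partial(S)|.$$
If $S$ is thin, the right side is at least $d$, by (b) and $|F|=n/2$. If $S$ is odd and not thin, it is at least $c_{d+1}(S;G)-|S|=b(S)\ge d$. Therefore
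$$\Delta(G-F)\le d-1,\qquad \phi(G-F)\le d,\qquad c_d(V;G-F)=c_{d+1}(V;G)<3m.$$
By induction $\chi'(G-F)\le d-1+j$, and $F$ takes one more color. ◊

### Part 2 – Proof of Proposition 2

If $j=1$, then $d+h\le2$. For $d=0,1,2$ respectively, $G$ is a matching, a disjoint union of paths, or a multigraph of maximum degree at most 2. In each case $d+1$ colors suffice. So let $j\ge2$, whence $m\ge27/8$.

If $n<4m/3$, apply (4) with $r=2$. Otherwise $n>m+1$, so $n\ge d+h+2$, and every vertex $v$ satisfies
$$c_{d+2}(V-v)\ge2(n-1)-h\ge d+n.$$
Apply the Splitting Lemma with $r=2$. In case (a), no new vertex has degree $d+1$, so we finish by induction and Lemma A. So assume (b).

A thin set $S$ now has $c_{d+1}(S)=c_{d+2}(S)-|S|\ge d$. Any other odd set has $c_{d+1}(S)\ge b(S)\ge d$. By parity, $c_{d+1}(S)\ge d+1$ in both cases, so
$$\phi(G)\le d+1.\tag{6}$$

Suppose $h\ge d$. Then $d<m/2$, which implies $d+1<2m/3$. (This is immediate for $m\ge6$. For $m=27/8$ and $m=81/16$, use $d\le1$ and $d\le2$ respectively.) By (6), we can then apply (4) with $r=1$. So assume $h<d$.

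**Claim.** Some matching $M$ of $G$ covers every vertex of degree $d+1$ and all but at most one vertex of degree $d$.

**Proof of Claim.** We use a standard auxiliary construction. Degrees and cuts always refer to $G$. Let $L$ be the set of vertices of degree less than $d$. Form $G^*$ from $G$ by adding two vertices $y$ and $z$, joining every two vertices of $L\cup\{y\}$, and joining $z$ to $y$ and to every vertex of degree at most $d$. If $G^*$ has a 1-factor, the edges of $G$ in it form the required matching. Otherwise take $X$ as in Lemma C for $G^*$.

Suppose $z\notin X$. At least $|X|+1$ odd components of $G^*-X$ avoid $z$, and so consist of vertices of degree $d+1$. By (6), each such component $C$ sends $|\partial(C)|=c_{d+1}(C)\ge d+1$ edges of $G$ to $X$. But $X$ meets at most $(d+1)|X|$ edges of $G$, a contradiction.

Suppose $z\in X$. At most one component of $G^*-X$ meets $L\cup\{y\}$, and at most one of the others is thin. This leaves at least $|X|$ odd components $C$, each sending $|\partial(C)|=b(C)\ge d$ edges of $G$ to $X-z$. But $X-z$ meets at most $d(|X|-1)+h<d|X|$ edges of $G$, again a contradiction. ◊

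The multigraph $G-M$ has maximum degree at most $d$ and at most $h+1$ vertices of degree $d$. Also $\phi(G-M)\le d+1$ by (6). Since $(d-1)+(h+1)<m$, it satisfies the hypotheses of Proposition 2 with $d-1\ge 0$ in place of $d$. By induction $\chi'(G-M)\le d-1+j$, and $M$ takes one more color. ◊

### Part 3 – Completing the Induction

Let $G$ be as in Theorem 1′, and put $d=\phi(G)$. By Lemma B we may take $G$ to be $d$-regular, so that $c_{d+1}(V)=n$ and $h=0$. If $n/3<m$, Proposition 1 applies. If $d<m$, Proposition 2 applies. Either way $\chi'(G)\le\phi(G)+j$. This proves Theorem 1′, and with it Theorem 1. ◊

Two comments may clarify the shape of the proof. First, the base $3/2$ comes from (5): the bound $b(V)<3m-n$ yields $b(V)<n/2$ as long as $n$ is at least two thirds of $3m$. Second, Part 1 cannot simply be continued when $d$ is small, because splitting may produce a $d$-regular component of odd order, which no matching covers. Part 2 allows one vertex to fall behind at each step, and the sum $d+h$ does not increase when this happens.

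## References

[1] G. Chen, Y. Gao, R. Kim, L. Postle and S. Shan, Chromatic index determined by fractional chromatic index, *J. Combin. Theory Ser. B* 131 (2018), 85–108.

[2] G. Chen, Y. Hao, X. Yu and W. Zang, A short proof of the Goldberg–Seymour conjecture, arXiv:2407.09403.

[3] G. Chen, G. Jing and W. Zang, Proof of the Goldberg–Seymour conjecture on edge-colorings of multigraphs, *J. Comb. Optim.* 50 (2025), Article 23.

[4] G. Chen, X. Yu and W. Zang, Approximating the chromatic index of multigraphs, *J. Comb. Optim.* 21 (2011), 219–246.

[5] M. K. Goldberg, On multigraphs of almost maximal chromatic class (in Russian), *Diskret. Analiz* 23 (1973), 3–7.

[6] G. Jing, On edge coloring of multigraphs, arXiv:2308.15588.

[7] J. Kahn, Asymptotics of the chromatic index for multigraphs, *J. Combin. Theory Ser. B* 68 (1996), 233–254.

[8] M. Plantholt, A sublinear bound on the chromatic index of multigraphs, *Discrete Math.* 202 (1999), 201–213.

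[9] M. Plantholt, A combined logarithmic bound on the chromatic index of multigraphs, arXiv:1012.5003 (2010).

[10] D. Scheide, Graph edge colouring: Tashkinov trees and Goldberg's conjecture, *J. Combin. Theory Ser. B* 100 (2010), 68–96.

[11] P. D. Seymour, On multi-colourings of cubic graphs, and conjectures of Fulkerson and Tutte, *Proc. London Math. Soc.* (3) 38 (1979), 423–460.

[12] W. T. Tutte, The factorization of linear graphs, *J. London Math. Soc.* 22 (1947), 107–111.
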